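# Hyperkähler deformations from twistor groups: a short proof by regluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bielawski showed that a symplectic action of a negative twistor group deforms a hyperkähler manifold inside its space of orbits. We give a short proof using Kodaira's theorem, the inverse function theorem and Liouville's theorem. It needs no structure theory of the group, no differential calculus on non-abelian cohomology and no inverse twistor construction. It also produces the global open embeddings asserted in the theorem, where the original argument gives local isomorphisms.

## 1. Introduction

The main theorem of [B] is the following. The terms are recalled in §2.

> **Theorem** (Bielawski [B, Theorem 2.5]). Let a negative twistor group $\mathcal N$ act regularly, almost freely and symplectically on a hyperkähler manifold $M$. Then $M$ has a smooth neighbourhood $U$ in $M/\mathcal N$ on which $\Lambda:M/\mathcal N\to H^1_{\mathbb R}(\mathbb P^1,\mathcal O(\mathcal N))$ is a submersion, and each $M_\lambda=\Lambda^{-1}(\lambda)\cap U$ carries a natural hyperkähler structure. For each complex structure, $M_\lambda$ is isomorphic, as a complex symplectic manifold, to an open subset of $M$.

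**Previous work.** The only general proof I know is the original one. Abelian cases related to the generalized Legendre transform are treated by Dunajski and Mason [DM]. The proof in [B] works in the quotient of the twistor space $Z$. Besides Kodaira's theorem, it uses:

1. a structure theory of negative groups, to embed $M$ in $M/\mathcal N$;
2. a manifold structure on non-abelian $H^1$ and a formula for $d\Lambda$, both stated without proof;
3. descent of the vertical tangent bundle to $Z/\mathcal N$, and semicontinuity of its splitting type;
4. an adaptation of the proof of the inverse twistor theorem of [HKLR].

**What is new.** The proof below dispenses with all four. We reglue the two halves of $Z$ by $e^a$, where $a$ runs through a finite-dimensional vector space. The classifying map then becomes the coordinate $a$. The new Kähler forms are pulled back from $M$ by evaluation maps, and these same maps are the required open embeddings. A Laurent decomposition identifies the family with a neighbourhood in the orbit space. Negativity, regularity and almost freeness are used only in that identification.

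The wording of Bielawski's theorem presupposes that $M$ is a subspace of $M/\mathcal N$ and that the target of $\Lambda$ is a manifold. Theorem 1 needs neither presupposition, and gives his statement verbatim whenever they hold (Corollary 2). This formulation is necessary, since §4 shows that both can fail.

**Credit.** Regluing twistor spaces goes back to Penrose [P]. Bielawski observes, after his proof, that the twistor space of $M_\lambda$ is a twist of $Z$; we take this as the starting point. Restricting an evaluation map to a neighbourhood of a family of twistor lines is a device used by Feix [F] and Mayrand [M]. Recovering a metric from a quadratic family of forms is classical [HKLR, H]; see also [FZ]. We prove the little that we need of it.

## 2. Setting and statement

Manifolds are Hausdorff and second countable. Put
$$\sigma(\zeta)=-1/\bar\zeta,\qquad D_+=\mathbb C,\qquad D_-=\mathbb P^1\setminus\{0\}.$$
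A *real structure* on a space over $\mathbb P^1$ is an antiholomorphic involution $\tau$ covering $\sigma$. Sections are always holomorphic, and a section $s$ is *real* if $\tau s=s\sigma$. The normal bundle of a section is the pullback of the vertical tangent bundle.

### The twistor space

Let $M^{4n}$ have Kähler forms $\omega_1,\omega_2,\omega_3$. Its complex structures $I_\zeta$ have holomorphic symplectic forms
$$\Omega_\zeta=(\omega_2+i\omega_3)+2\zeta\omega_1-\zeta^2(\omega_2-i\omega_3),
\qquad \Omega_\zeta=-\zeta^2\,\overline{\Omega_{\sigma\zeta}}. \tag{1}$$
At $\infty$ we use $\Omega_\infty=\overline{\Omega_0}$.

The twistor space $Z=M\times\mathbb P^1$ is a complex manifold with fibres $(M,I_\zeta)$ and real structure $\tau(m,\zeta)=(m,\sigma\zeta)$. Over $\mathbb C$, the $\Omega_\zeta$ form a holomorphic 2-form along the fibres. Each $m\in M$ gives a real section $s_m(\zeta)=(m,\zeta)$ with normal bundle $E_m\cong\mathcal O(1)^{2n}$. The real sections of $E_m$ are the constant vectors $v\in T_mM$. See [HKLR, §3F] for these facts.

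### Twistor groups

A *twistor group* is a holomorphic submersion $\mathcal N\to\mathbb P^1$ with holomorphic fibrewise group operations and a compatible real structure. Let $L$ be its bundle of Lie algebras, and let $x\mapsto e^x$ be the fibrewise exponential map. The group is *negative* if $L$ is a sum of line bundles of negative degree, that is, if $H^0(L)=0$.

An *action on $M$* is a holomorphic fibrewise action on $Z$ compatible with $\tau$. Thus $\mathcal N_\zeta$ acts on $(M,I_\zeta)$. The action is

- *symplectic* if $\mathcal N_\zeta$ preserves $\Omega_\zeta$;
- *regular* if $Y=Z/\mathcal N$ is a complex manifold over $\mathbb P^1$ and $\pi:Z\to Y$ is a submersion;
- *almost free* if its stabilizers are discrete.

The last term is not defined in [B]. Our reading includes actions that are free or have finite stabilizers.

For a regular action, $M/\mathcal N$ denotes the space of real sections of $Y$. Define $\rho:M\to M/\mathcal N$ by $\rho(m)=\pi s_m$.

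Say that $s\in M/\mathcal N$ *has cocycle* $g\in\Gamma(\mathbb C^*,\mathcal N)$ if it has lifts $u_\pm:D_\pm\to Z$, exchanged by $\tau$, with $u_-=g\,u_+$. For a free action, $\Lambda(s)$ is by definition the class of the principal bundle $s^*Z$, so $\Lambda(s)=[g]$. With nontrivial stabilizers the same rule makes $\Lambda$ multivalued. We then use the branch, trivial on $M$, supplied by Theorem 1(c).

### The parameter space

Let $\Gamma=\Gamma(\mathbb C^*,L)$ and $\Gamma_\pm=\Gamma(D_\pm,L)\subset\Gamma$. Then
$$\Gamma_+\cap\Gamma_-=H^0(L),\qquad \Gamma/(\Gamma_++\Gamma_-)=H^1(L).$$
The antilinear involution $a^*=-\tau a\sigma$ of $\Gamma$ exchanges $\Gamma_+$ and $\Gamma_-$. Choose a $*$-invariant complement $V$ to $\Gamma_++\Gamma_-$. It is finite-dimensional, and for negative $L$,
$$\Gamma=\Gamma_+\oplus V\oplus\Gamma_-. \tag{2}$$
For $L=\mathcal O(-k)$ this is the splitting of a Laurent series, with $V$ spanned by $\zeta^{-1},\dots,\zeta^{1-k}$. Put
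$$H=\{a\in V:a^*=a\}\cong H^1_{\mathbb R}(L),\qquad
\kappa(a)=[e^a]\in H^1_{\mathbb R}(\mathbb P^1,\mathcal O(\mathcal N)).$$

**Theorem 1.** *Let any twistor group $\mathcal N$ act symplectically on a hyperkähler manifold $M$. There are a manifold $U$ and a submersion $\alpha:U\to H$, with fibres $M_a$ and $M_0=M$, that have the following properties.*

**(a)** *The $M_a$ carry hyperkähler structures that depend smoothly on $a$ and give the original structure for $a=0$.*

**(b)** *For every $a$ and every $\zeta\in\mathbb P^1$, the complex symplectic manifold $(M_a,I^a_\zeta,\Omega^a_\zeta)$ is isomorphic to an open subset of $(M,I_\zeta,\Omega_\zeta)$.*

**(c)** *Suppose that $\mathcal N$ is negative and the action is regular and almost free. Then $\rho$ extends to a local diffeomorphism $\Phi$ from $U$ onto a smooth open neighbourhood of $\rho(M)$ in $M/\mathcal N$. The section $\Phi(x)$ has cocycle $e^{\alpha(x)}$, so*
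$$\Lambda\circ\Phi=\kappa\circ\alpha .$$
*If $\rho$ is an embedding, $U$ can be chosen so that $\Phi$ is a diffeomorphism onto its image.*

**(d)** *The structures are natural: real equivalences of cocycles induce hyperkähler isomorphisms where defined. For a free action in* (c)*, the structures descend to the leaves $\Phi(M_a)$ and do not depend on $V$.*

The two presuppositions in Bielawski's statement are:

- **(A)** $\rho$ is an embedding, so that $M$ is a subspace of $M/\mathcal N$.
- **(B)** $H^1_{\mathbb R}(\mathbb P^1,\mathcal O(\mathcal N))$ is a manifold modelled on $H^1_{\mathbb R}(L)$ near the trivial class, with $\kappa$ as a chart near $0$.

Charts are not written down in [B], but there is no choice about $\kappa$. The differential of a classifying map is there taken to be the Kodaira–Spencer map [B, (2.4)]. For $\kappa$ at $0$, this is the isomorphism $H\cong H^1_{\mathbb R}(L)$.

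**Corollary 2.** *With the identifications* (A) *and* (B) *that its wording presupposes, Bielawski's theorem holds as quoted in* §1.

*Proof.* Shrink $U$ so that $\alpha(U)$ lies in the domain of the chart $\kappa$, and identify $U$ with $\Phi(U)$. Then $\Lambda=\kappa\alpha$ is a submersion whose nonempty fibres are the $M_a$. Apply (a), (b) and (d). ∎

## 3. Proof of Theorem 1

We use one result from deformation theory.

**Kodaira's theorem** [Ko]. *Let $P\to\mathbb P^1$ be a holomorphic submersion. The sections $s$ whose normal bundle $N_s$ has $H^1(N_s)=0$ form an open subset of the space of all sections, in the uniform topology. This subset is a complex manifold carrying a universal family, and differentiation identifies its tangent space at $s$ with $H^0(N_s)$.*

In particular, evaluation is holomorphic, and holomorphic maps over $\mathbb P^1$ induce holomorphic maps between these manifolds. A real structure induces an antiholomorphic involution. Hence the real sections with $H^1(N_s)=0$ form a smooth manifold, whose tangent vectors are the real sections of $N_s$.

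We also need a standard fact of point-set topology.

**Lemma 3.** *Let $F:P\to Q$ be a continuous map of metric spaces. Suppose that $F$ embeds a subset $S$ and is injective near each point of $S$. Then $F$ is injective on an open neighbourhood of $S$.*

*Proof.* For $s\in S$, choose $\varepsilon_s>0$ such that $F$ is injective on $B(s,2\varepsilon_s)$. Choose $\delta_s>0$ such that $t\in S$ and $d(Fs,Ft)<2\delta_s$ imply $d(s,t)<\varepsilon_s$. Take the union of the sets
$$O_s=B(s,\varepsilon_s)\cap F^{-1}B(Fs,\delta_s).$$
Suppose $x\in O_s$, $y\in O_t$ and $Fx=Fy$, with $\varepsilon_s\ge\varepsilon_t$. Then $d(Fs,Ft)<2\max(\delta_s,\delta_t)$, so $d(s,t)<\varepsilon_s$. Thus $x,y\in B(s,2\varepsilon_s)$, and $x=y$. ∎

### Step 1. Reglue

Form a complex manifold $\mathcal Z\to\mathbb P^1$ from $Z|_{D_+}\times V$ and $Z|_{D_-}\times V$ by identifying
$$(z,a)_+\sim(e^{a(\zeta)}z,\;a)_-\qquad\text{over }\zeta\in\mathbb C^*.$$
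Since $\tau(e^{a(\zeta)})=e^{-a^*(\sigma\zeta)}$, the rule $(z,a)_\pm\mapsto(\tau z,a^*)_\mp$ defines a real structure on $\mathcal Z$.

The $V$-component of a section is constant, because $\mathbb P^1$ is compact. So a real section is a triple $x=(u_+,u_-,a)$ with
$$a\in H,\qquad u_-=\tau u_+\sigma,\qquad u_-=e^a u_+\ \text{ on }\mathbb C^*.$$
Put $\alpha(x)=a$. For $\zeta\in\mathbb C$, define $f_\zeta(x)\in M$ by $u_+(\zeta)=(f_\zeta(x),\zeta)$. The conditions above give
$$f_{\sigma\zeta}(x)=e^{a(\zeta)}\cdot f_\zeta(x),\qquad \zeta\in\mathbb C^*. \tag{3}$$

Identify $m\in M$ with the section $(s_m,s_m,0)$. Its normal bundle $N_m$ lies in an exact sequence
$$0\to E_m\to N_m\to V\otimes\mathcal O\to0.$$
Both outer terms have $H^1=0$, so $H^1(N_m)=0$. By Kodaira's theorem, the real sections near $M$ form a manifold $X$, and
$$0\to T_mM\to T_mX\xrightarrow{\,d\alpha\,}H\to0$$
is exact.

Each $f_\zeta$ is the identity on $M$. Therefore the map
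$$\mathbb C\times X\to\mathbb C\times M\times H,\qquad(\zeta,x)\mapsto(\zeta,f_\zeta(x),\alpha(x))$$
embeds $\mathbb C\times M$ and has invertible differential there. By the inverse function theorem and Lemma 3, it is an open embedding on an open neighbourhood $O$ of $\mathbb C\times M$. Put
$$U=\{x\in X:(\zeta,x)\in O\text{ for all }|\zeta|\le1\}.$$
This set contains $M$, and is open because the closed disc is compact. Thus
$$(f_\zeta,\alpha):U\to M\times H\ \text{ is an open embedding for every }|\zeta|\le1. \tag{4}$$
In particular $\alpha$ is a submersion on $U$. Its zero fibre is exactly $M$, since $M$ already maps onto $M\times\{0\}$.

### Step 2. Pull back the forms

On $M_a=U\cap\alpha^{-1}(a)$, define the closed forms
$$\Omega^a_\zeta=f_\zeta^*\Omega_\zeta,\qquad\zeta\in\mathbb C.$$
Tangent vectors $v,w$ to $M_a$ give holomorphic vertical vector fields along $u_+$. Hence $\Omega^a_\zeta(v,w)=\Omega_\zeta(v(\zeta),w(\zeta))$ is an entire function of $\zeta$. By (1), (3) and the invariance of $\Omega_\zeta$ under $e^{a(\zeta)}$,
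$$-\zeta^2\,\overline{\Omega^a_{\sigma\zeta}}=f_{\sigma\zeta}^*\Omega_\zeta=f_\zeta^*\Omega_\zeta=\Omega^a_\zeta. \tag{5}$$
So this entire function is $O(|\zeta|^2)$ at infinity. By Liouville's theorem it is a polynomial of degree at most two. Comparing coefficients in (5) gives
$$\Omega^a_\zeta=(\eta_2+i\eta_3)+2\zeta\eta_1-\zeta^2(\eta_2-i\eta_3) \tag{6}$$
with $\eta_1,\eta_2,\eta_3$ real. These forms are closed and depend smoothly on $a$, since they are linear combinations of three of the $\Omega^a_\zeta$.

### Step 3. Read off the metric

At $\zeta=0,-1,-i$, the form (6) is a nonzero multiple of, respectively,
$$\eta_2+i\eta_3,\qquad\eta_3+i\eta_1,\qquad\eta_1+i\eta_2.$$
By (4), these are holomorphic symplectic forms for integrable complex structures $I,J,K$ pulled back from $M$.

Regard each $\eta_j$ as the isomorphism $v\mapsto\eta_j(v,\cdot)$ from $TM_a$ to $T^*M_a$. Complex linearity of the three forms gives
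$$\eta_3I=\eta_2,\qquad\eta_1J=\eta_3,\qquad\eta_2K=\eta_1.$$
Hence $\eta_1JIK=\eta_1$. It follows that $JI=-K$ and, on taking inverses, that $IJ=K$.

Put $h=-\eta_1I=-\eta_1\eta_3^{-1}\eta_2$. Then
$$hI=\eta_1,\qquad hJ=\eta_2,\qquad hK=\eta_3.$$
Since the $\eta_j$ are skew,
$$h^{T}=\eta_2\eta_3^{-1}\eta_1=-\eta_2J=h.$$
Thus $h$ is a nondegenerate symmetric form, and on $M_0$ it is the original metric. Discard the components of $U$ that miss $M$. By continuity, $h$ is now positive definite everywhere.

The structures $I,J,K$ are integrable, and $hI,hJ,hK$ are closed 2-forms. So $h$ is Kähler for all three. This proves (a).

By (6), the $\Omega^a_\zeta$ are the holomorphic symplectic forms of this hyperkähler structure. For $|\zeta|\le1$, the map $f_\zeta:M_a\to M$ is an open embedding with $f_\zeta^*\Omega_\zeta=\Omega^a_\zeta$. It is holomorphic, because a holomorphic symplectic form $\Omega$ determines its complex structure as $(\operatorname{Im}\Omega)^{-1}\operatorname{Re}\Omega$. For $|\zeta|>1$, use $f_{\sigma\zeta}$ and (5). At $\infty$, use $f_0$ and conjugate. This proves (b).

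### Step 4. Identify the family with the orbit space

Assume the hypotheses of (c). The map $(z,a)_\pm\mapsto\pi(z)$ is a well-defined holomorphic map $\mathcal Z\to Y$ compatible with the real structures. It induces $\Phi:U\to M/\mathcal N$ with $\Phi|_M=\rho$. The lifts $u_\pm$ show that $\Phi(x)$ has cocycle $e^{\alpha(x)}$.

Fix $m\in M$. The fibres of $\pi$ are the orbits and the stabilizers are discrete. So the infinitesimal action identifies $L$ with the subbundle $\ker d\pi$ of $E_m$. The normal bundle of $\rho(m)$ is therefore $E_m/L$, which has $H^1=0$ because it is a quotient of $E_m$. By Kodaira's theorem, $M/\mathcal N$ is smooth near $\rho(m)$.

Differentiating the gluing rule gives
$$H^0(N_m)=\{(v_+,v_-,b):\ v_\pm\in\Gamma(D_\pm,E_m),\ b\in V,\ v_--v_+=b\}.$$
The complexification of $d\Phi_m$ sends such a triple to the section $v_\pm \bmod L$ of $E_m/L$.

Conversely, any section of $E_m/L$ has lifts $v_\pm$ over $D_\pm\cong\mathbb C$, and $v_--v_+\in\Gamma$. The lifts can be changed by arbitrary elements of $\Gamma_\pm$. By (2), exactly one choice puts their difference in $V$. Hence $d\Phi_m$ is bijective.

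Shrink $U$ around $M$ so that $\Phi$ is a local diffeomorphism. If $\rho$ is an embedding, Lemma 3 lets us make $\Phi$ injective as well. This proves (c).

### Naturality

A real equivalence between $e^a$ and $e^b$ is a pair of sections $g_\pm$ of $\mathcal N$ over $D_\pm$, exchanged by $\tau$, with
$$g_-e^a=e^bg_+. \tag{7}$$
Here $a$ and $b$ may come from different choices of $V$. The map $(u_\pm,a)\mapsto(g_\pm u_\pm,b)$ replaces $f_\zeta$ by $g_+(\zeta)\circ f_\zeta$, so it preserves every form (6). It is therefore a hyperkähler isomorphism between the open subsets of $M_a$ and $M_b$ on which it and its inverse are defined. It also commutes with $\Phi$.

For a free action, two lifts of a section of $Y$ differ by a unique holomorphic section of $\mathcal N$. So any two points with the same image under $\Phi$ are related by such an equivalence. This proves (d) and completes the proof of Theorem 1. ∎

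The formula $\Omega^a_\zeta(v,w)=\Omega_\zeta(v(\zeta),w(\zeta))$ is the one that defines $\tilde\omega$ in [B], so these are Bielawski's hyperkähler structures.

## 4. The presuppositions (A) and (B)

This section is not needed for the proof. It verifies (A) and (B) for the basic class of groups, and then shows that they do not follow from the hypotheses in general.

**Proposition 4.** *Let $\mathcal N$ have connected, simply connected fibres and act freely, regularly and symplectically. Suppose that $L$ has a filtration by real subbundles $L=L_0\supset\dots\supset L_r=0$, with $[L,L_j]\subset L_{j+1}$ and each $L_j/L_{j+1}$ negative. Then, for a suitable $V$, both $\kappa$ and $\Phi$ are injective. Hence $\rho$ is an embedding and $\kappa$ serves as a chart.*

This applies to all negative vector bundles and to the unipotent groups of [B, Example 1.7].

*Proof.* Take $V=\bigoplus V_j$, where $V_j\subset\Gamma(\mathbb C^*,L_j)$ is $*$-invariant and maps isomorphically onto $H^1(L_j/L_{j+1})$. This is a complement to $\Gamma_++\Gamma_-$ because each $H^0(L_j/L_{j+1})$ vanishes.

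Suppose that (7) holds. The exponential map is biholomorphic, so $g_\pm=e^{x_\pm}$. Assume inductively that $x_\pm$ take values in $L_j$ and that $a_i=b_i$ for $i<j$. Modulo $L_{j+1}$ the $x_\pm$ are central, and (7) reads
$$a_j-b_j\equiv x_+-x_-.$$
By (2) for $L_j/L_{j+1}$, we get $a_j=b_j$ and $x_\pm\equiv0$. Induction gives $a=b$ and $g_\pm=1$. So $\kappa$ is injective, and by the naturality argument so is $\Phi$. An injective local diffeomorphism is an open embedding. ∎

**Example 5.** *Both* (A) *and* (B) *can fail, even for a free action of a negative group with connected fibres.*

Let $G=SL_3(\mathbb C)$. Kronheimer [Kr] constructs an $SU(3)$-invariant hyperkähler structure on $T^*G$. Its twistor space is a principal $G$-bundle over $\mathfrak{sl}_3\otimes\mathcal O(2)$, for the action that complexifies left translation by $SU(3)$.

Choose a real section $A$ of $\mathfrak{sl}_3\otimes\mathcal O(2)$ whose values are all regular and not nilpotent. A generic section has this property: the excluded matrices have real codimension at least four, and evaluation at each $\zeta$ maps the real sections onto the fibre.

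Let $\mathcal T_\zeta$ be the centralizer of $A(\zeta)$ in $G$. Then $\mathcal T$ is the hypersurface $\det=1$ in the bundle spanned by $1,A,A^2$. It is a smooth closed twistor subgroup of $G\times\mathbb P^1$, with Lie algebra $\mathcal O(-2)\oplus\mathcal O(-4)$. Its fibres are $(\mathbb C^*)^2$ or $\mathbb C^*\times\mathbb C$, and so are connected.

Let $R=\mathbb C^3$, regarded as a real representation of $SU(3)$. The flat space $R\otimes_{\mathbb R}\mathbb H$ has twistor space $R\otimes_{\mathbb R}\mathcal O(1)^2$. A generic real section of $\mathcal O(1)^2\otimes\mathcal O(2)$ has no zeros, and so defines a real subbundle $\mathcal O(-2)\subset\mathcal O(1)^2$. Put
$$\mathcal W=R\otimes_{\mathbb R}\mathcal O(-2),\qquad
\mathcal N=\mathcal T\ltimes\mathcal W,\qquad
M=T^*G\times(R\otimes_{\mathbb R}\mathbb H).$$
The negative group $\mathcal N$ acts on $Z$ by $(t,w)(z,y)=(tz,\,ty+w)$. This action is symplectic. It is also free and proper, hence regular.

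The scalar $c=e^{2\pi i/3}\in SU(3)$ is a real global section of $\mathcal N$. It acts on $M$ without fixed points, and $\rho(cm)=\rho(m)$. So (A) fails.

Choose $V$ to contain $R\otimes_{\mathbb R}V'$, where $V'$ is the corresponding complement for $\mathcal O(-2)$. Every nonzero real $b$ in this subspace satisfies $cb\ne b$ and $c\,e^b c^{-1}=e^{cb}$, so $\kappa(cb)=\kappa(b)$. Thus $\kappa$ is not injective near $0$, and (B) fails.

This group is also not nilpotent. So Propositions 1.12 (nilpotence) and 2.4 (embedding) of [B] need additional hypotheses. Theorem 1 uses neither proposition and applies to this example.
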